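\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ang}[1]{\langle #1 \rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Extrapolating Carleson Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a direct proof of the theorem of Krishtal and Miller that a Carleson frame $\{T^k\varphi\}_{k=0}^\infty$ with positive spectrum remains a frame when the exponents $k$ are replaced by $Nk+j_k$, where $N\in\N$ and the $j_k\in[0,N)$ are arbitrary real numbers. The proof uses one elementary inequality for Lagrange extrapolation, and it yields explicit frame bounds that do not depend on the $j_k$.
\end{abstract}

\maketitle

\section{Introduction}

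Dynamical sampling asks when a vector can be stably recovered from measurements of its evolution, and so leads to frames that are orbits of operators. The basic examples are due to Aldroubi, Cabrelli, Molter, and Tang \cite{ACMT17}. They were named \emph{Carleson frames} in \cite{CHPS24}, where it was discovered that they can survive the removal of most of their elements. In this note, we give a simple reason for this redundancy when the spectrum is positive: each frame coefficient can be predicted, up to a small error, from a fixed number of the later coefficients that were kept.

We begin with the setting. Write $\N_0=\N\cup\{0\}$. A sequence $\{f_k\}_{k=0}^\infty$ in a Hilbert space $\HH$ is a \emph{frame} with bounds $B\ge A>0$ if
\[
A\|x\|^2\le\sum_{k=0}^\infty|\ang{x,f_k}|^2\le B\|x\|^2,\qquad x\in\HH.
\]
Let $0<z_0<z_1<\dots<1$ satisfy the Carleson condition
\begin{equation}\label{CCond}
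\delta:=\inf_k\prod_{j\ne k}\frac{|z_k-z_j|}{1-z_jz_k}>0.
\end{equation}
(Every sequence in $(0,1)$ satisfying \eqref{CCond} tends to $1$, so it can be listed in increasing order.) Given an orthonormal basis $\{e_j\}_{j=0}^\infty$ of $\HH$ and complex weights with $0<\inf|w_j|\le\sup|w_j|<\infty$, put
\[
T^te_j=z_j^te_j\quad(t\ge0),\qquad \varphi=\sum_{j=0}^\infty w_j\sqrt{1-z_j^2}\,e_j .
\]
Then $\{T^k\varphi\}_{k=0}^\infty$ is a frame for $\HH$ by \cite[Theorem~3.16]{ACMT17}. These are the Carleson frames with positive spectrum.

Christensen, Hasannasab, Philipp, and Stoeva \cite[Theorem~2.1]{CHPS24} showed that $\{T^{Nk}\varphi\}_{k=0}^\infty$ is a frame for each $N\in\N$. They conjectured the same for $\{T^{Nk+j_k}\varphi\}_{k=0}^\infty$ with arbitrary $j_k\in\{0,\dots,N-1\}$. Krishtal and Miller \cite[Theorem~2.3]{KM} proved this, even for real $j_k\in[0,N)$. Their proof perturbs the frame $\{T^{Nk}\varphi\}_{k=0}^\infty$ to obtain a frame on a subspace of finite codimension, and then restores the missing coordinates one at a time with the M\"untz--Sz\'asz theorem.

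The closest earlier work, and the shortest earlier proof that we know, is the recent note of Christensen, Hasannasab, and Stoeva \cite{CHS26}, written for integer $j_k$. It combines three results. The first is a perturbation result from \cite{CHPS24}, which says that $\{T^{Nk}\varphi\}_{k<J}\cup\{T^{Nk+j_k}\varphi\}_{k\ge J}$ is a frame for some $J$. The second is the theorem of Duffin and Schaeffer \cite{DS52} that deleting finitely many vectors from a frame leaves a frame or an incomplete system. The third is the M\"untz--Sz\'asz theorem, which gives completeness. Neither \cite{KM} nor \cite{CHS26} states a lower frame bound for the resulting system.

There are also generalizations, which we do not pursue. Sets of exponents with a natural density are treated in \cite{KMblock} for block diagonal Carleson frames and in \cite{Wu26} for arbitrary positive operators. Examples in \cite{GP26,Wu26} show that the M\"untz--Sz\'asz condition on the exponents does not by itself give a frame.

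Our proof covers real $j_k$ and needs none of the three results above, nor the fact that $\{T^{Nk}\varphi\}_{k=0}^\infty$ is a frame. It starts from the frame inequalities for the given system $\{T^k\varphi\}_{k=0}^\infty$ and uses only calculus and the triangle inequality. There is no splitting of the space and no separate completeness step. The whole argument is in Section~\ref{sec:main}, and Section~\ref{sec:bounds} comments on the frame bounds that it produces.

Two ideas behind the argument are classical. The induction in Lemma~\ref{lem:extra} is a differential form of the recursion in von Golitschek's proof of M\"untz's theorem \cite{vG83}. The functions that it produces are multiples of the divided differences used for the same purpose by Hirschman and Widder and by Gelfond; see \cite[\S\S 2.2, 2.4]{Almira07}. Reconstructing locally from samples and absorbing a small error is a standard scheme in irregular sampling; see, e.g., \cite{G92}. What we add is the observation that, for Carleson frames, the extrapolation errors are dominated by a small multiple of the frame coefficients of another vector of the same norm.

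\section{Carleson Systems: Extrapolation Perspective}\label{sec:main}

Multiplying each $e_j$ by a unimodular constant, we may assume that $w_j>0$. In these coordinates, $\HH=\ell^2(\N_0)$, the operator $T$ is the diagonal matrix $D$ with entries $z_j$, and $\varphi$ is a vector $g=(g_j)_{j=0}^\infty$ with positive entries. The \emph{canonical} Carleson frames of \cite{KM} are those with $w_j=1$ for all $j$.

Our only lemma estimates the error made when the value of $t\mapsto z^t$ at $t=0$ is predicted by polynomial interpolation at nodes to the right of $0$.

\begin{lem}\label{lem:extra}
Let $L>0$, and let $\mu_1,\dots,\mu_m$ be distinct numbers with $0<\mu_i\le iL$. Put $c_i=\prod_{l\ne i}\frac{\mu_l}{\mu_l-\mu_i}$. Then
\begin{equation}\label{eq:extra}
0\le 1-\sum_{i=1}^m c_iz^{\mu_i}\le(1-z^L)^m,\qquad 0<z\le1.
\end{equation}
\end{lem}

\begin{proof}
Denote the middle and right-hand expressions by $p_m(z)$ and $q_m(z)$. We use induction on $m$, starting from $p_0=q_0=1$. For $m\ge1$, both functions vanish at $z=1$, because the $c_i$ are the values at $0$ of the Lagrange basis polynomials and hence sum to $1$.

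Let $Rh=h-zh'/\mu_m$. This operator multiplies $z^\alpha$ by $(\mu_m-\alpha)/\mu_m$, so it annihilates $z^{\mu_m}$ and cancels the factor $l=m$ in each $c_i$ with $i<m$. Using also $\mu_m\le mL$, we get
\[
Rp_m=p_{m-1},\qquad Rq_m=\Big(1-z^L+\frac{mL}{\mu_m}z^L\Big)q_{m-1}\ge q_{m-1}.
\]
By the induction hypothesis, both $h=p_m$ and $h=q_m-p_m$ satisfy $Rh\ge0$ on $(0,1]$. Thus $(z^{-\mu_m}h)'=-\mu_mz^{-\mu_m-1}Rh\le0$, and $h(1)=0$ gives $h\ge0$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
Let $\{D^ng\}_{n=0}^\infty$ be a Carleson frame with positive spectrum and frame bounds $B\ge A>0$. Let $\lambda_k=Nk+j_k$, where $N\in\N$ and $j_k\in[0,N)$ for $k\in\N_0$. Then $\{D^{\lambda_k}g\}_{k=0}^\infty$ is a frame for $\ell^2(\N_0)$. Its bounds may be taken to be $A/(16^mN)$ and $B$, where $m\in\N$ is so large that
\begin{equation}\label{eq:m}
\varepsilon:=(1-z_0^{2N})^m\le\tfrac12\sqrt{A/B}.
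\end{equation}
\end{thm}

\begin{proof}
Fix $x\in\ell^2(\N_0)$, let $|x|=(|x_j|)_{j=0}^\infty$, and for $t\ge0$ set
\[
u(t)=\ang{x,D^tg}=\sum_{j=0}^\infty x_jg_jz_j^t,\qquad
U(t)=\ang{|x|,D^tg}=\sum_{j=0}^\infty|x_j|g_jz_j^t.
\]
Since $x$ and $|x|$ have the same norm, the frame inequalities give
\begin{equation}\label{eq:given}
\sum_{n=0}^\infty|u(n)|^2\ge A\|x\|^2,\qquad \sum_{n=0}^\infty U(n)^2\le B\|x\|^2.
\end{equation}
As $\lambda_k\ge k$, we have $|u(\lambda_k)|\le U(k)$, which proves the upper bound.

For the lower bound, fix $n\in\N_0$, let $k=\lfloor n/N\rfloor$, and take the nodes $\mu_i=\lambda_{k+2i-1}-n$ for $i=1,\dots,m$. They satisfy $0<\mu_i<2iN$. Because we use only every second exponent, they also satisfy $|\mu_l-\mu_i|\ge N|l-i|$. Hence Lemma~\ref{lem:extra} applies with $L=2N$, and
\[
|c_i|\le\prod_{l\ne i}\frac{2l}{|l-i|}=2^{m-1}\binom mi=:C_i,\qquad \sum_{i=1}^mC_i\le\frac{4^m}2.
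\]
Since $z_0\le z_j<1$, the lemma yields
\begin{equation}\label{eq:key}
\Big|u(n)-\sum_{i=1}^mc_iu(n+\mu_i)\Big|
=\Big|\sum_{j=0}^\infty x_jg_jz_j^n\Big(1-\sum_{i=1}^mc_iz_j^{\mu_i}\Big)\Big|\le\varepsilon U(n).
\end{equation}
The $c_i$ depend on $n$, but the $C_i$ do not. Thus, for every $n\in\N_0$,
\[
|u(n)|\le\sum_{i=1}^mC_i\,\big|u(\lambda_{\lfloor n/N\rfloor+2i-1})\big|+\varepsilon U(n).
\]
Take $\ell^2$ norms in $n$. As $\lfloor n/N\rfloor$ assumes each value $N$ times, the triangle inequality and \eqref{eq:given} give
\[
\sqrt A\,\|x\|\le\frac{4^m\sqrt N}2\Big(\sum_{k=0}^\infty|u(\lambda_k)|^2\Big)^{1/2}+\varepsilon\sqrt B\,\|x\|.
\]
By \eqref{eq:m}, the last term is at most $\frac12\sqrt A\,\|x\|$. Subtracting it and squaring, we obtain $\sum_k|u(\lambda_k)|^2\ge A\|x\|^2/(16^mN)$.
\end{proof}

The theorem also gives a quantitative form of \cite[Corollary~2.4]{KM}.

\begin{cor}
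Let $D,g,A,B,N,m$ be as in Theorem~\ref{thm:main}. Suppose that $\Lambda\subset[0,\infty)$ has at least one and at most $M$ points in each interval $[Nk,N(k+1))$, $k\in\N_0$. Then $\{D^\lambda g\}_{\lambda\in\Lambda}$ is a frame with bounds $A/(16^mN)$ and $MB$.
\end{cor}

\begin{proof}
For the lower bound, keep one point of $\Lambda$ in each interval. For the upper bound, note that $|u(\lambda)|\le U(k)$ for $\lambda\ge Nk$, and use \eqref{eq:given}.
\end{proof}

\begin{rem}
For $\mu_i=iL$, the upper estimate in \eqref{eq:extra} is an equality by the binomial theorem. So the lemma says that the worst case occurs when every node is as far to the right as it is allowed to be. In probabilistic terms, $a\mapsto p_m(e^{-a})$ is the distribution function of a sum of independent exponential variables with rates $\mu_i$. For $\mu_i=iL$, this sum is distributed as the maximum of $m$ independent exponential variables with rate $L$ \cite{Renyi53}. Thus \eqref{eq:extra} is a form of a familiar stochastic comparison, and we claim no novelty for the inequality itself.
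\end{rem}

\section{Frame Bounds}\label{sec:bounds}

For canonical Carleson frames, the bounds of Theorem~\ref{thm:main} can be expressed through $N$, $z_0$, and the constant $\delta$ in \eqref{CCond}. We use \cite[Theorem~5.1]{CHP20}, which states that a canonical frame $\{D^ng\}_{n=0}^\infty$ has bounds $\Delta^{-1}$ and $\Delta$, where $\Delta=2(1-2\log\delta)/\delta^4$.

\begin{cor}
Let $g_j=\sqrt{1-z_j^2}$, $N\in\N$, and $m=\lceil z_0^{-2N}\log(2\Delta)\rceil$. Then, for every choice of $j_k\in[0,N)$,
\[
\frac{\|x\|^2}{16^mN\Delta}\le\sum_{k=0}^\infty|\ang{x,D^{Nk+j_k}g}|^2\le\Delta\|x\|^2,\qquad x\in\ell^2(\N_0).
\]
\end{cor}

\begin{proof}
We have $(1-z_0^{2N})^m\le\exp(-mz_0^{2N})\le1/(2\Delta)$, which is \eqref{eq:m} with $A=\Delta^{-1}$ and $B=\Delta$.
\end{proof}

\begin{rem}
We have not tried to optimize the lower bound, but some dependence on $z_0$ is unavoidable. For a canonical frame with $j_k=N/2$ for all $k$, the vector $x=(1,0,0,\dots)$ gives
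\[
\sum_{k=0}^\infty|\ang{x,D^{Nk+j_k}g}|^2=\frac{(1-z_0^2)z_0^N}{1-z_0^{2N}}\le z_0^N.
\]
This tends to $0$ as $z_0$ decreases to $0$ with the other points fixed, although $\delta$ does not decrease in the process.
\end{rem}

\end{document}
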